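\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\kF}{k_{\rm F}}

\begin{document}

\title{Exact line shape of the dynamical structure factor\\ of the Lieb-Liniger model at large momentum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The dynamical structure factor (DSF) describes how a quantum gas absorbs momentum and energy from a weak probe. For the Lieb-Liniger model, its line shape is known from numerical form factor sums at finite particle number and from low orders of perturbation theory. In this paper we determine the whole line shape in the thermodynamic limit for momenta $k\gg\kF$. We prove that it is the Fourier transform of a static one-body density matrix carrying an anyonic string, whose phase is fixed by the ratio of $k$ to the coupling $c$. The error decays as a power of $k$, uniformly from any fixed repulsion to the impenetrable limit, at zero and finite temperature. It follows that the impulse approximation holds if and only if $c/k\to0$. When $k$ and $c$ are both large, with an arbitrary ratio, we obtain the line shape in closed form through a Fredholm determinant. We derive its two threshold singularities, with explicit exponents and amplitudes, and prove that temperature removes them. Finally we compare with the nonlinear Tomonaga-Luttinger liquid theory, the strong coupling expansion and the numerical results of Li, Cheng, Chen and Guan.
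\end{abstract}

\section{Introduction}

Bragg spectroscopy transfers a momentum $k$ and an energy $\omega$ to an atomic gas, and the absorption rate measures the dynamical structure factor (DSF) \cite{Fabbri,Meinert}. In one dimension, interactions turn the quasiparticle peak into a continuum with power-law edges. The nonlinear Tomonaga-Luttinger liquid (TLL) theory predicts the edge exponents \cite{Khodas,IG}, but it does not give the line shape between the edges.

For the Lieb-Liniger gas \cite{Lieb}, the DSF is elementary in the Tonks-Girardeau (TG) limit $c=\infty$ \cite{Girardeau}. The strong coupling expansion (SCE) has been carried to order $1/c$ \cite{Brand} and to order $1/c^2$ \cite{Granet}. It requires $k\ll c$, and at finite order it produces logarithms in place of power laws. At large $k$ one usually adopts the impulse approximation \cite{HP,Golovach}, which equates the line shape with the momentum distribution. This cannot be right for all $c$, because the TG gas has a flat DSF and a sharply peaked momentum distribution. The operator product expansion gives the large-$k$ behaviour away from the peak \cite{Sekino}.

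At general coupling the main tool is the sum over Bethe ansatz form factors. It was first evaluated numerically in \cite{Caux}. Li, Cheng, Chen and Guan \cite{Li} reached 2000 particles and extracted threshold exponents from the computed line shapes. Kitanine \emph{et al.} \cite{Kitanine2012} and Shashi \emph{et al.} \cite{Shashi} expressed the threshold amplitudes through form factors. These analytic derivations concern the neighbourhood of a threshold, and they keep the states expected to dominate there without bounding the rest.

Here we treat the whole line for $k\gg\kF$, with all intermediate states included. Theorem~\ref{th1} reduces the line shape to a static correlation function at arbitrary repulsion and temperature, with an error bound that survives the thermodynamic limit. Theorem~\ref{th2} evaluates it throughout the crossover $k\sim c$ between the SCE and the impulse approximation. Theorem~\ref{th3} gives the threshold behaviour of this function. The picture of a fast atom collecting phases from a frozen background goes back to Gersch and Rodriguez \cite{GR}. The static function that appears is known from the theory of one-dimensional anyons \cite{Patu,SC}. To our knowledge, its identification with the DSF and the proof are new.

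\section{Model and DSF}

We consider $N\ge2$ bosons on a ring of length $L$, with Hamiltonian
\begin{equation}
H=-\sum_{j=1}^N\partial_j^2+2c\sum_{j<l}\delta(x_j-x_l).
\end{equation}
Lengths are measured in units of the mean spacing, so that $L=N$, $\gamma=c$ and $\kF=\pi$. The brackets $\langle\cdot\rangle$ denote the canonical average at temperature $T$, or the ground state average if $T=0$. The eigenstate $\Psi_\alpha$ has energy $E_\alpha$ and weight $w_\alpha$.

We fix arbitrary $\gamma_0,T_0>0$ and assume $c\ge\gamma_0$ and $0\le T\le T_0$. Constants $C$ depend only on $\gamma_0$ and $T_0$. For an interval $B$ of length $\ell\ge1$, let $\cN_B$ be its particle number and $H_B$ its Hamiltonian with Neumann ends. We show in the Appendix that
\begin{equation}\label{local}
\langle\cN_B\rangle=\ell,\qquad \langle H_B\rangle\le C\ell,\qquad \langle\cN_B^2\rangle\le C\ell^2 .
\end{equation}

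For $0<k\in2\pi\mathbb Z/L$ and $\rho_k=\sum_je^{ikx_j}$, the DSF per particle is
\begin{equation}
S(k,\omega)=\frac1N\sum_{\alpha,\beta}w_\alpha|\langle\Psi_\beta,\rho_k\Psi_\alpha\rangle|^2\,\delta(\omega-E_\beta+E_\alpha).
\end{equation}
We define the line shape as the distribution of the $f$-sum rule weight in a scaling variable $y$:
\begin{equation}\label{J}
J_k(y)\,dy=\frac{\omega\,(1-e^{-\omega/T})}{k^2}\,S(k,\omega)\,d\omega,\qquad \omega=k^2+2ky>0 .
\end{equation}
It is a probability measure. For bounded $y$ it equals $2kS(k,k^2+2ky)\,dy$ up to a factor $1+O(1/k)$. We write $\hat J_k(r)=\int e^{-iyr}J_k(y)\,dy$.

For $0\le\theta\le\pi$ put $\tau=-e^{i\theta}$. At the two-body phase shift
\begin{equation}
\theta(k)=2\arctan(k/c)
\end{equation}
this is the scattering amplitude $\tau=(k-ic)/(k+ic)$. For $|r|<L$ let
\[
(U_j(r)u)(x)=\tau^{m_j\sgn r}\,u(x-re_j),
\]
where $e_j$ is the $j$th unit vector and $m_j$ counts the other particles between $x_j-r$ and $x_j$. The static function we need is $g_\theta(r)=\langle U_1(r)\rangle$. In terms of the Bose field,
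\begin{equation}\label{g}
g_\theta(r)=\big\langle\psi^\dagger(r)\,\tau^{\cN_{(0,r)}}\,\psi(0)\big\rangle,\qquad g_\theta(-r)=\overline{g_\theta(r)}\qquad(r\ge0).
\end{equation}
In particular $g_\pi$ is the one-body density matrix, the Fourier transform of the momentum distribution.

\section{Methods}

During a time $t=r/2k$ the struck atom travels a distance $r$, while the other atoms hardly move. The difficulty is to control this picture uniformly in $N$, since the errors in the $N$ terms of $\rho_k$ could add coherently. We therefore measure errors with the weights of the $f$-sum rule. In this norm, errors made in separate regions are exactly orthogonal. Throughout this section $\theta=\theta(k)$.

\paragraph{The sum rule norm.}
Define
\begin{equation}\label{ip}
(A,A')=\frac{\langle[A^\dagger,[H,A']]\rangle}{Nk^2}
=\frac1{Nk^2}\sum_{\alpha,\beta}(w_\alpha-w_\beta)(E_\beta-E_\alpha)\,\overline{A_{\beta\alpha}}\,A'_{\beta\alpha}.
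\end{equation}
The coefficients are non-negative, as in Bogoliubov's inequality. The arrays $A_{\beta\alpha}$ thus form a Hilbert space, whose norm we denote by $\|\cdot\|_*$. In it, $\cL=[H,\cdot\,]$ is multiplication by $E_\beta-E_\alpha$.

The $f$-sum rule reads $\|\rho_k\|_*^2=2$. In a real eigenbasis $\rho_k$ is a symmetric matrix, so its positive-frequency part $\rho^+=1_{\cL>0}\,\rho_k$ has norm one. Equation~\eqref{J} becomes
\begin{equation}\label{Jhat}
\hat J_k(r)=e^{ik^2t}\,(\rho_k,e^{-i\cL t}\rho^+),\qquad r=2kt .
\end{equation}

In estimating \eqref{Jhat} we may assume that only finitely many $w_\alpha$ are non-zero. Discarding the states above some energy and renormalizing preserves the positivity of \eqref{ip}, translation invariance and \eqref{local}. The truncation is removed at fixed $N$ by dominated convergence.

\paragraph{Cells.}
Divide the ring into at least two equal cells of large length $\ell$, and put
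\[
M=\lfloor\ell^2\rfloor,\qquad \epsilon=\ell^{-7}.
\]
We assume $|r|\le\ell^{1/2}$. The letter $\Lambda$ stands for a bound $C\ell^b$ with a numerical exponent $b\ge1$. It may grow from line to line, a finite number of times, and we assume $k\ge\Lambda$.

The cell $B=(0,\ell)$ consists of an interior $I=(3\epsilon,\ell-3\epsilon)$ and a wall $W=B\setminus I$. Its Fock space is the tensor product of those of $I$ and $W$. We introduce one cut-off in each factor.

Let $0\le h\le1$ be smooth, supported in $[\epsilon,\ell-\epsilon]$ and equal to one on $[2\epsilon,\ell-2\epsilon]$, with $|h^{(j)}|\le C\epsilon^{-j}$ for $j\le4$. Let $0\le\Theta\le1$ be a fixed smooth function with $\Theta(0)=1$ and $\Theta(s)=0$ for $s\ge1$. On the wall we set
\begin{equation}
\chi=\Theta\Big(\sum_{x_l\in W}h(x_l)^8\Big),\qquad X=i[H,\chi]=-i(2\nabla\chi\cdot\nabla+\Delta\chi).
\end{equation}
Thus $\chi=1$ if the wall is empty, and $\chi=0$ if a particle of the wall is within $\epsilon$ of $I$.

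Let $\varphi$ be the $(M+4)$-fold convolution power of a fixed smooth even probability density, rescaled to have support in $|x|<\epsilon/(M+4)$. Then $\|\varphi^{(j)}\|_1\le(CM/\epsilon)^j$ for $j\le M+4$. Let $Q$ be convolution with $\varphi$ in every variable, functions being extended by zero. Let $\Omega\subset I^m$ be the set where the particles are more than $3\epsilon$ from each other and from $\partial I$. For $1\le m\le M$ particles in $I$, define
\begin{equation}
P=Q1_\Omega Q,\qquad P_j=f(x_j)P,\qquad f=\varphi*1_{(2\sqrt\ell,\ \ell-2\sqrt\ell)},
\end{equation}
and put $P=0$ for other $m$.

The $P_j$ are contractions with smooth kernels. In both arguments, the kernels vanish unless the particles are at least $\epsilon$ from each other and from $\partial I$. A derivative on the left or right of $P_j$ costs a factor $CM/\epsilon$ in norm, for up to $M+4$ derivatives on each side.

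The Appendix proves two estimates on these cut-offs. First, they discard little:
\begin{equation}\label{loss}
\sum_\alpha w_\alpha\sum_{j=1}^N\big\|(1_B(x_j)-P_j\chi)\Psi_\alpha\big\|^2\le C\ell^{1/2}.
\end{equation}
Second, as quadratic forms,
\begin{equation}\label{wall}
X^2\le\Lambda(H_W+\cN_W),\qquad \pm[Y,[H_W,Y]]\le\Lambda(H_W+\cN_W)\quad\text{for }Y=\chi,X .
\end{equation}

\paragraph{The struck atom.}
Let $\phi_1,\dots,\phi_m$ be smooth functions that are permuted among themselves when the particles are permuted. Suppose that $\phi_j$ has the support properties of the range of $P_j$. Following Gaudin's form of the Bethe wave function \cite{Gaudin}, define
\begin{equation}\label{V}
V_r[\phi_j](x)=\sum_{j=1}^m e^{ikx_j}\prod_{l\ne j}
\frac{ik+\partial_j-\partial_l+c\,\sgn(x_j-x_l)}{ik+c\,\sgn(x_j-r-x_l)}\;\phi_j(x-re_j),
\end{equation}
where the derivatives act on $\phi_j$ only.

\begin{lemma}\label{l1}
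The function $V_r[\phi_j]$ is symmetric, vanishes near $\partial I$ and lies in the domain of $H_I$. Moreover
\begin{equation}\label{inter}
H_IV_r[\phi_j]=V_r[(k^2-2ik\partial_j-\Delta)\phi_j],\qquad \partial_rV_r[\phi_j]=-V_r[\partial_j\phi_j].
\end{equation}
\end{lemma}

\begin{proof}
Symmetry is clear, and the support of $f$ keeps the shifted particle away from $\partial I$. The denominators are locally constant on the support of $\phi_j(x-re_j)$. Hence \eqref{V} is smooth in each closed ordered sector, and \eqref{inter} holds inside the sector.

It remains to check the contact condition $(\partial_j-\partial_l-c)V_r=0$ at $x_j=x_l+0$. Near this plane only the terms $j$ and $l$ are non-zero, and in these terms no third particle is nearby. For $x_j>x_l$ they add up to $(\partial_j-\partial_l+c)(\Phi-\tilde\Phi)$, where $\Phi$ is smooth across the plane and $\tilde\Phi$ is $\Phi$ with $x_j$ and $x_l$ exchanged. The function $[(\partial_j-\partial_l)^2-c^2](\Phi-\tilde\Phi)$ is antisymmetric, so it vanishes on the plane.
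\end{proof}

Our approximation to $e^{-i\cL t}\rho^+$ is
\begin{equation}
A_t=\sum_{\rm cells}K_t\,\chi,\qquad K_tu=e^{-ik^2t}\,V_{2kt}[P_ju].
\end{equation}
The construction is repeated in every cell with the same plane wave $e^{ikx}$.

Each factor in \eqref{V} is a phase times $1+(\partial_j-\partial_l)/(ik\pm c)$, and the phases multiply to $\tau^{m_j\sgn r}$. Since $|ik\pm c|\ge k$, expanding the product gives, uniformly in $c$,
\begin{equation}\label{eik}
\Big\|e^{ik^2t}K_t-\sum_je^{ikx_j}U_j(r)P_j\Big\|\le M\Big[\Big(1+\frac{CM}{\epsilon k}\Big)^M-1\Big]\le\frac\Lambda k .
\end{equation}
The support of the kernel gives $P_jH_I=-P_j\Delta$. Lemma~\ref{l1} then yields
\begin{align}
K_t'&:=[H_I,K_t]-i\partial_tK_t=e^{-ik^2t}\,V_r[P_j\Delta-\Delta P_j],\\
K_t''&:=[H_I,K_t]-k^2K_t=K'_t-2ik\,e^{-ik^2t}\,V_r[\partial_jP_j].
\end{align}
Applying Lemma~\ref{l1} once more involves at most $M+3$ derivatives on either side of $P_j$. The same expansion therefore shows that
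\begin{equation}\label{adm}
\|K\|\le\Lambda,\qquad \|[H_I,K]\|\le\Lambda k^2\qquad\text{for }K=K_t,\ K_t',\ K_t''/k .
\end{equation}

\begin{lemma}\label{l2}
For $K$ as in \eqref{adm} and $Y=\chi$ or $X$, one has $\|\sum_{\rm cells}KY\|_*\le\Lambda$.
\end{lemma}

\begin{proof}
The quadratic form $q$ of $H$ is the sum, over all cells, of the forms of $H_I$ and $H_W$. The eigenfunctions are Bethe functions \cite{Dorlas}, so they are continuous and smooth in each closed ordered sector. The operators $KY$ and their adjoints preserve this class, because their output vanishes when a particle is near $\partial I$.

For two such operators, the eigenvalue equation shows that $\langle[A^\dagger,[H,A']]\rangle$ is the average over $\Psi=\Psi_\alpha$ of
\[
q(A\Psi,A'\Psi)-q(A'^\dagger A\Psi,\Psi)-q(\Psi,A'A^\dagger\Psi)+q(A'^\dagger\Psi,A^\dagger\Psi).
\]
Suppose that $A$ and $A'$ belong to different cells. They commute with each other and with each other's adjoints, and each piece of $q$ commutes with at least one of them. The four terms cancel in pairs, so different cells are orthogonal.

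For $A=A'=KY$ only the two pieces of $q$ in the same cell contribute. The total is real, and taking the real part of each piece gives
\begin{equation}\label{double}
\langle[A^\dagger,[H,A]]\rangle=\re\big\langle[K^\dagger,[H_I,K]]\,Y^2\big\rangle+\tfrac12\big\langle(K^\dagger K+KK^\dagger)\,[Y,[H_W,Y]]\big\rangle .
\end{equation}
By \eqref{local}, \eqref{wall} and \eqref{adm} this is at most $\Lambda k^2$. Now sum over the $N/\ell$ cells and divide by $Nk^2$.
\end{proof}

We have
\begin{equation}\label{res}
(\cL-i\partial_t)A_t=\sum_{\rm cells}(K_t'\chi-iK_tX),\qquad(\cL-k^2)A_t=\sum_{\rm cells}(K_t''\chi-iK_tX).
\end{equation}
By Lemma~\ref{l2} these have norms at most $\Lambda$ and $\Lambda k$ respectively. Duhamel's formula with $|t|\le\ell^{1/2}/2k$ applies to the first, and Chebyshev's inequality to the second. They give
\begin{equation}\label{duh}
\|e^{-i\cL t}A_0-A_t\|_*\le\Lambda/k,\qquad\|1_{\cL\le0}\,A_0\|_*\le\Lambda/k .
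\end{equation}

\begin{lemma}\label{l3}
One has $\big|e^{ik^2t}(\rho_k,A_t)-g_\theta(r)\big|\le C\ell^{-1/4}+\Lambda/k$ and $\|A_0\|_*^2\le1+\Lambda/k$.
\end{lemma}

\begin{proof}
Let $\rho_I$ and $\rho_W$ be the parts of $\rho_k$ in $I$ and $W$. Insert the second formula of \eqref{res} into $(\rho_k,A_t)=\langle[\rho_k^\dagger,\cL A_t]\rangle/Nk^2$. The commutator $[\rho_W^\dagger,X]$ is a multiplication operator bounded by $\Lambda k\,\cN_W$. Using also \eqref{wall}, \eqref{adm} and translation invariance, we find
\begin{equation}\label{ov}
(\rho_k,A_t)=\ell^{-1}\big\langle(\rho_I^\dagger K_t-K_t\rho_I^\dagger)\chi\big\rangle+O(\Lambda/k).
\end{equation}

The operator $K_t$ is $1_\Omega Q$ followed by an operator of norm at most $\Lambda$. One integration by parts gives $\|1_\Omega Qe^{-ikx_l}u\|\le\Lambda k^{-1}\|u\|_{H^1}$. Here $H^1$ refers only to the variables in $I$, so the mean square of this norm is at most $C\ell$ by \eqref{local}. Hence the term $K_t\rho_I^\dagger$ contributes $O(\Lambda/k)$.

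In the term $\rho_I^\dagger K_t$ we use \eqref{eik}. For $l\ne j$,
\begin{equation}\label{osc}
\big|\langle e^{ikx_l}u,\ e^{ikx_j}U_j(r)P_jv\rangle\big|\le\Lambda k^{-1}\|u\|_{H^1}\|v\| .
\end{equation}
To see this, integrate by parts in $x_j$. The phase in $U_j$ has at most $2M$ jumps, and their contributions are controlled by the one-dimensional inequality
\begin{equation}\label{sob}
\sup_I|u|^2\le C\int_I(|u|^2+|u'|^2).
\end{equation}

The terms $l=j$ contribute $\ell^{-1}\sum_j\langle U_j(r)P_j\chi\rangle$ to $e^{ik^2t}(\rho_k,A_t)$. On the other hand, translation invariance gives $g_\theta(r)=\ell^{-1}\sum_j\langle U_j(r)1_B(x_j)\rangle$. In both sums we may insert $1_{B+r}(x_j)$ on the left. By the Cauchy-Schwarz inequality and \eqref{loss}, they differ by at most $\ell^{-1}\ell^{1/2}(C\ell^{1/2})^{1/2}$. This proves the first claim.

For the second, \eqref{double} and \eqref{adm} give
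\[
\|A_0\|_*^2=\ell^{-1}\langle[K_0^\dagger,K_0]\chi^2\rangle+O(\Lambda/k)\le\ell^{-1}\langle K_0^\dagger K_0\rangle+\Lambda/k .
\]
By \eqref{eik} and \eqref{osc}, $K_0^\dagger K_0\le\cN_I+\Lambda/k$. Finally $\langle\cN_I\rangle\le\ell$.
\end{proof}

\section{Results}

Our first result holds at arbitrary interaction strength.

\begin{theorem}\label{th1}
There is a numerical constant $a>0$ such that, for all $N$, $k$, $c\ge\gamma_0$ and $0\le T\le T_0$,
\begin{equation}\label{main}
\big|\hat J_k(r)-g_{\theta(k)}(r)\big|\le C\kappa^{-a}\qquad\text{for }|r|\le\kappa^a,\qquad\kappa=\min(k,N).
\end{equation}
In the thermodynamic limit the error is thus at most $Ck^{-a}$.
\end{theorem}

\begin{proof}
Both functions have modulus at most one, so we may assume that $\kappa$ is large. Let $b$ be the largest exponent in the bounds $\Lambda$. Choose the number of cells so that $\ell$ is within a factor two of $\kappa^{1/(b+1)}$. Then $\Lambda/k\le C/\ell$.

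Since $g_\theta(0)=1$, Lemma~\ref{l3} and the second bound in \eqref{duh} give $\re(\rho^+,A_0)\ge1-C\ell^{-1/4}$. Therefore
\[
\|\rho^+-A_0\|_*^2=1+\|A_0\|_*^2-2\re(\rho^+,A_0)\le C\ell^{-1/4}.
\]
In other words, $A_0$ saturates the sum rule. The group $e^{-i\cL t}$ is unitary, so \eqref{duh} gives $\|e^{-i\cL t}\rho^+-A_t\|_*\le C\ell^{-1/8}$. Equation~\eqref{Jhat} and Lemma~\ref{l3} now yield \eqref{main} with $a=1/(8b+8)$.
\end{proof}

The dependence on the phase is controlled by
\begin{equation}\label{lip}
|g_\theta(r)-g_{\theta'}(r)|\le C(1+|r|)\,|\theta-\theta'| .
\end{equation}
Indeed, the two strings differ by at most $m_1|\theta-\theta'|$, and $2|\Psi(x)\Psi(x-re_1)|\le|\Psi(x)|^2+|\Psi(x-re_1)|^2$. In either configuration, $m_1$ is at most the number of particles within distance $|r|$ of the first one. By \eqref{local} this number has mean at most $C(1+|r|)$.

When $c$ is also large, the line shape can be computed. Let $\vartheta(p)$ be the occupation function of the ideal Fermi gas at unit density and temperature $T$. On $L^2(0,r)$ define
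\begin{equation}
\cK(s,s')=\int\frac{dp}{2\pi}\,\vartheta(p)\,e^{ip(s-s')},\qquad D(r)=\det(1+\xi\cK),\qquad\cR=\cK(1+\xi\cK)^{-1},
\end{equation}
where $\xi=e^{i\theta}-1$. Since $0\le\cK\le1$, we have $\|(1+\xi\cK)^{-1}\|\le1/\cos(\theta/2)$ for $\theta<\pi$.

\begin{theorem}\label{th2}
Fix $T\ge0$. Let $N,k,c\to\infty$ in any manner such that $2\arctan(k/c)\to\theta\in[0,\pi]$. Then $J_k$ converges weakly to the probability measure $J^\theta$ with Fourier transform
\begin{equation}\label{fred}
\hat J^\theta(r)=D(r)\,\cR(r,0),\qquad r\ge0 .
\end{equation}
At $\theta=\pi$ the product is understood as the series \eqref{series}.
\end{theorem}

\begin{proof}
The Appendix shows that, as $N,c\to\infty$, $g_\theta(r)$ tends to its value in the infinite TG gas. Under the Bose-Fermi map each particle crossed supplies a factor $-1$, which turns $\tau$ into $e^{i\theta}$. The limit is therefore the free fermion average $\langle\psi_{\rm F}^\dagger(r)e^{i\theta\cN_{(0,r)}}\psi_{\rm F}(0)\rangle$.

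We evaluate it as in \cite{Lenard,Patu}. Writing $e^{i\theta\cN}={:}e^{\xi\cN}{:}$ and using Wick's theorem gives
\begin{equation}\label{series}
\sum_{m\ge0}\frac{\xi^m}{m!}\int_{(0,r)^m}\det\begin{pmatrix}\cK(r,0)&\cK(r,s_l)\\ \cK(s_j,0)&\cK(s_j,s_l)\end{pmatrix}d^ms .
\end{equation}
This is Fredholm's series for $D(r)\cR(r,0)$. By \eqref{main} and \eqref{lip}, $\hat J_k$ converges pointwise to it. The limit is continuous at $r=0$, so L\'evy's continuity theorem applies.
\end{proof}

\begin{corollary}
Let $N,k\to\infty$ at fixed $T$, with $c\ge\gamma_0$. The impulse approximation, in the sense that $\hat J_k(r)-g_\pi(r)\to0$ for every $r$, holds if and only if $c/k\to0$.
\end{corollary}

\begin{proof}
Sufficiency follows from \eqref{main}, \eqref{lip} and $\pi-\theta(k)\le2c/k$. If $c/k\not\to0$, then along a subsequence $c\to\infty$ and $\theta(k)\to\theta<\pi$. The difference then tends to $\hat J^\theta(r)-\hat J^\pi(r)$. By \eqref{series}, for small $r>0$ this equals
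\[
-\frac{(1+e^{i\theta})\,r^3}{6}\int\frac{dp}{2\pi}\,p^2\vartheta(p)+O(r^4),
\]
which is not zero.
\end{proof}

We now turn to the thresholds. Put $\nu=\theta/2\pi$, the limit of $\pi^{-1}\arctan(k/c)$, and
\begin{equation}\label{exps}
\begin{aligned}
y_{\rm p}&=(1-2\nu)\kF,&\qquad \mu_{\rm p}&=-2\nu(1-\nu),\\
y_{\rm h}&=-(1+2\nu)\kF,&\qquad \mu_{\rm h}&=2\nu(1+\nu).
\end{aligned}
\end{equation}
Let $\mathcal G=G(1+\nu)G(1-\nu)$, where $G$ is the Barnes function.

\begin{theorem}\label{th3}
Let $0<\theta<\pi$.

(i) At $T=0$, $J^\theta$ has a density that is smooth outside $y_{\rm p}+2\kF\mathbb Z$. Near $y_{\rm p}$ (upper signs) and near $y_{\rm h}$ (lower signs), the density is a smooth function plus
\begin{equation}\label{edge}
\frac{\mathcal G^2\,\Gamma(1\mp\nu)^2\,\Gamma(-\mu_{\rm p,h})}{2\pi\kF}
\left|\frac{y-y_{\rm p,h}}{2\kF}\right|^{\mu_{\rm p,h}}[1+o(1)]\times
\begin{cases}\sin\big(\pi(1\mp\nu)^2\big),&y_{\rm h}<y<y_{\rm p},\\ \sin(\pi\nu^2),&\text{otherwise}.\end{cases}
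\end{equation}
In the exceptional case $\mu_{\rm h}=1$, the leading singularity at $y_{\rm h}$ is instead a multiple of $(y-y_{\rm h})\ln|y-y_{\rm h}|$.

(ii) At $T>0$, the density is analytic in the strip $|{\rm Im}\,y|<\pi^{-1}\sin^2(\theta/2)\int\vartheta(1-\vartheta)\,dp$.
\end{theorem}

\begin{proof}
(i) Put $x=\kF r$ and $\zeta=e^{-ix}(2x)^{2\nu}\,\Gamma(1-\nu)/\Gamma(1+\nu)$. We use the known asymptotic expansion of the sine-kernel determinant. For $0<\nu<1/2$ and $x\to\infty$, to all orders,
\begin{equation}\label{lnD}
\ln D\sim2i\nu x-2\nu^2\ln2x+2\ln\mathcal G+\sum_{j\ge1}\ \sum_{|m|\le j/2}d_{j,m}\,x^{-j}\zeta^{2m},\qquad d_{2,\pm1}=\frac{\nu^2}4 .
\end{equation}
The first three terms are due to Basor and Widom \cite{BW}. The series is derived in section 4 of \cite{IAC}; we do not use the periodicity conjecture of that paper. Its coefficients are analytic in $\nu$, and $d_{2,\pm1}$ are given in \cite{MT,Kitanine2009}.

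In momentum space $\cK$ becomes the kernel $\sin[r(p-p')/2]/\pi(p-p')$ on $(-\kF,\kF)$. Each of its $r$-derivatives has bounded trace norm, so every derivative of $\ln D$ is bounded. The Landau-Kolmogorov inequality, applied to the remainders, then allows us to differentiate \eqref{lnD} term by term.

Next, $\partial_r\ln D=\xi\cR(r,r)=\xi\cR(0,0)$ by reflection symmetry, and $\partial_r\cR(0,0)=-\xi\cR(r,0)^2$. This gives the classical relation $\xi^2\cR(r,0)^2=-\partial_r^2\ln D$ \cite{JMMS}. Hence
\[
\xi^2\cR(r,0)^2\sim\frac{\kF^2\nu^2\zeta^2}{x^2}\big[(1-\zeta^{-2})^2+\Sigma\big].
\]
Here and below, $\Sigma$ denotes a series of monomials $x^{-j}\zeta^{2m}$ with $j\ge1$ and $m\le j/2$. Since $0<\nu<1/2$, these monomials and $\zeta^{-2}$ tend to zero, and only finitely many of them exceed a given power of $x$.

We may therefore take the square root and multiply by $D$. We use $\xi=2ie^{i\pi\nu}\sin\pi\nu$ and $\pi\nu/\sin\pi\nu=\Gamma(1+\nu)\Gamma(1-\nu)$. Up to an overall sign, which is constant for large $r$, the result is
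\begin{equation}\label{asy}
\hat J^\theta(r)\sim ie^{-i\pi\nu}\mathcal G^2\left[\frac{\Gamma(1-\nu)^2\,e^{-iy_{\rm p}r}}{(2x)^{1+\mu_{\rm p}}}\,(1+\Sigma)-\frac{\Gamma(1+\nu)^2\,e^{-iy_{\rm h}r}}{(2x)^{1+\mu_{\rm h}}}\right].
\end{equation}
All frequencies lie in $y_{\rm p}+2\kF\mathbb Z$. The terms of $\Sigma$ that produce the frequencies $y_{\rm p}$ and $y_{\rm h}$ have $m=0$ and $m=-1$. They are smaller than the corresponding displayed terms by at least a factor $1/x$.

Now $J^\theta(y)=\pi^{-1}\re\int_0^\infty e^{iyr}\hat J^\theta(r)\,dr$, and there are no atoms because $\hat J^\theta(r)\to0$. Truncating \eqref{asy} late enough leaves a remainder whose transform has any prescribed number of derivatives. The transform of each retained term is smooth away from its own frequency. For non-integer $\mu>-1$,
\[
\int_1^\infty e^{i\eta r}r^{-1-\mu}\,dr=\Gamma(-\mu)\,|\eta|^\mu e^{-i\pi\mu\sgn(\eta)/2}+\text{an entire function of }\eta .
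\]
For integer $\mu\ge1$, the leading singular term is a multiple of $\eta^\mu\ln|\eta|$. Taking real parts gives \eqref{edge}. The opposite overall sign in \eqref{asy} would make $J^\theta$ negative near $y_{\rm p}$, so the sign is as written.

(ii) For an eigenvalue $\lambda$ of $\cK$ we have $|1+\xi\lambda|^2=1-4\sin^2(\theta/2)\,\lambda(1-\lambda)$. Also $\tr(\cK-\cK^2)\ge r\int\vartheta(1-\vartheta)\,dp/2\pi$. So $|D(r)|$ decays exponentially, at a rate not less than the stated half-width of the strip. Finally, $\cR=\cK-\xi\cK(1+\xi\cK)^{-1}\cK$ gives $|\cR(r,0)|\le1+|\xi|/\cos(\theta/2)$.
\end{proof}

We close with a comparison to earlier work. The point $y_{\rm p}$ corresponds to the Lieb-I dispersion $\omega\simeq k^2+4k\arctan(c/k)$. The point $y_{\rm h}$ corresponds to its translate by $2\kF$, which continues the Lieb-II branch. In the limit of Theorem~\ref{th2}, the Luttinger parameter tends to one and both phase shifts $\delta_\pm$ of the nonlinear TLL theory tend to $\pi-\theta$. That theory \cite{Khodas,IG} then predicts $\mu_{\rm p}=[(1-2\nu)^2-1]/2$, and after an umklapp shift $\mu_{\rm h}=[(1+2\nu)^2-1]/2$. Both agree exactly with \eqref{exps}. The first term of \eqref{asy} has the form found for anyons on a finite ring in \cite{SC}.

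For $k\ll c$ we have $\mu_{\rm p,h}\simeq\mp2k/\pi c$, and both inner amplitudes in \eqref{edge} tend to the TG plateau $1/2\kF$. Expanding the powers reproduces the logarithms of the SCE \cite{Brand}. Equation~\eqref{fred} contains all orders in $k/c$. For $k\gg c$ the peak moves to $y=0$ and becomes the inverse square root of the TG momentum distribution.

In between, the line shape is captured by neither approximation. At $k=c$, for example, $\mu_{\rm p}=-3/8$ and $\mu_{\rm h}=5/8$, and the outer and inner shoulders of the peak are in the ratio $\tan(\pi/16)$. The outer shoulder is absent from the interpolation formula of \cite{Cherny}.

The numerical sums of \cite{Caux,Li} keep finitely many states at finite $N$, and the exponents in \cite{Li} are fitted. The present results hold as $N\to\infty$ and leave out no sum rule weight. They do not, however, cover momenta $k\lesssim\kF$, where the line shapes of \cite{Li} were computed.

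\section{Conclusion}

We have proved that the DSF of the Lieb-Liniger gas at large momentum is the momentum distribution of an anyonic field, with a statistical phase set by $k/c$. This holds in the thermodynamic limit, at any repulsion and temperature. It settles when the impulse approximation is valid, and it gives the line shape and its thresholds in closed form in the crossover $k\sim c$. Bragg spectroscopy on ordinary bosons can therefore measure anyonic momentum distributions, with the statistics tuned by the probe.

Two limitations remain. The exponent $a$ given by our proof is small, and we have not tried to optimize it. Also, the convergence in Theorem~\ref{th2} is weak convergence, so Theorem~\ref{th3} describes the limiting line shape and not the pointwise behaviour at finite $k$.

\section*{Appendix}

\subsection*{Local bounds}

We prove \eqref{local}. Let $F_c(T)$ be the free energy, which increases with $c$. The Gibbs variational principle at temperature $2T$ gives
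\[
\langle H\rangle\le2F_c(T)-F_c(2T)\le2F_\infty(T)-F_0(2T).
\]
Here $F_\infty(T)$ is at most the TG ground state energy, which is below $\pi^2N/3$. This also covers $T=0$. Comparison with the grand canonical ideal Bose gas at fugacity $e^{-1}$ gives
\[
-F_0(2T)\le2T\Big[N-\sum_{p\in2\pi\mathbb Z/L}\ln\big(1-e^{-1-p^2/2T}\big)\Big]\le CN .
\]
Thus $\langle H\rangle\le CN$, and translation invariance gives the first two statements of \eqref{local}. Truncating the weights only lowers $\langle H\rangle$.

For two particles in an interval of length $d$,
\[
\|u\|^2\le2d\int|u(s,s)|^2ds+2d^2\|\partial_1u\|^2 ,
\]
so their energy is at least $\min(c/d,1/2d^2)$. Suppose that $B$ contains $m\ge2\ell$ particles. Split it into $\lfloor m/2\rfloor$ equal pieces, of length $d\le3\ell/m$. Every configuration has at least $m/4$ disjoint pairs that share a piece, and each pair has energy at least $m/C\ell$. Hence
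\begin{equation}\label{super}
\cN_B^2\le4\ell^2+C\ell H_B ,
\end{equation}
which gives the third statement.

\subsection*{Estimates for the cut-offs}

To prove \eqref{loss}, write
\[
1_B(x_j)-P_j\chi=(1_B-f)(x_j)+f(x_j)(1-P\chi).
\]
The first term contributes $\int(1_B-f)^2\le C\ell^{1/2}$. In the second, the sectors with more than $M$ particles in $I$ contribute at most $\langle\cN_B^2\rangle/M\le C$.

For $1\le m\le M$, applying \eqref{sob} to one variable at a time gives
\[
\|(1-Q)u\|^2+\|1_{\Omega^c}u\|^2\le CM^2\epsilon\,\|u\|_{H^1}^2 .
\]
The same bound holds for $\|(1-P)u\|^2$, because $1-P=(1-Q)+Q1_{\Omega^c}+Q1_\Omega(1-Q)$. Also $\langle(1-\chi)^2\rangle\le\langle\cN_W\rangle=6\epsilon$. These sectors therefore contribute at most $CM(M^2\epsilon\ell+\epsilon)\le C$.

To prove \eqref{wall}, note that $|(h^8)^{(j)}|^2\le C\epsilon^{-2j}h^8$ for $j\le4$, and that $\sum_{x_l\in W}h(x_l)^8\le1$ on the support of $\chi$. By the chain rule, the Euclidean norms of the derivative tensors obey
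\[
|\nabla^j\chi|\le C\epsilon^{-j},\qquad j\le4,
\]
whatever the number of particles. Contracting a pair of indices costs at most a factor $\cN_W^{1/2}$. This bounds $X^2$, and also $[\chi,[H_W,\chi]]=2|\nabla\chi|^2$.

Now write $X=-2iZ$, with $Z=v\cdot\nabla+\frac12\,{\rm div}\,v$ and $v=\nabla\chi$. The field $v$ is tangent to the planes $x_j=x_l$ by symmetry, and its normal component vanishes at the ends of $W$. So $Z$ generates a unitary flow. The form of $[X,[H_W,X]]$ at $u$ is four times the second derivative, at $s=0$, of the energy of $e^{sZ}u$.

Put $\mathsf A=\nabla^2\chi$, $\mathsf b=\frac12\nabla\Delta\chi$ and $z=\mathsf A\nabla u+\mathsf bu$, so that $\nabla Zu=Z\nabla u+z$. The second derivative of the kinetic energy is
\[
2\|z\|^2+2\re\big\langle\nabla u,\ \mathsf Az-(v\cdot\nabla\mathsf A)\nabla u-(v\cdot\nabla\mathsf b)u\big\rangle .
\]
Its modulus is at most $C\epsilon^{-6}(\|\nabla u\|^2+\|\cN_W^{1/2}u\|^2)$.

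For the interaction, consider a plane $x_j=x_l$ with unit normal $\mathsf n$, and put $\sigma=\mathsf n\cdot\mathsf A\mathsf n$. Integrating by parts along the plane, the first derivative of $\int|e^{sZ}u|^2$ is $\int\sigma|u|^2$, and the second is $\int(\sigma^2-v\cdot\nabla\sigma)|u|^2$. The interaction thus contributes at most $C\epsilon^{-4}$ times the interaction energy, uniformly in $c$. This proves \eqref{wall}.

\subsection*{The impenetrable limit}

Fix $T$ and let $N,c\to\infty$ in any manner. We show that the reduced state on each interval converges in trace norm to that of the infinite TG gas. This implies the convergence of $g_\theta(r)$. Indeed, $g_\theta(r)=\langle\sum_j1_{(0,1)}(x_j)U_j(r)\rangle$. This operator is local and has norm at most $m$ on the $m$-particle sector, and \eqref{local} controls large $m$ uniformly.

Write $H_B^{c'}$ for $H_B$ at coupling $c'$. The operator $H_B^0+\cN_B$ has compact resolvent, and its mean is bounded by \eqref{local}. So every sequence has a subsequence along which all reduced states converge in trace norm, to limits $\varrho_B$.

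Identify symmetric and antisymmetric functions through their restriction to the ordered sector. The $\varrho_B$ then define a gauge and translation invariant state $\varrho$ of a Fermi field, which has unit density by \eqref{local}. The forms $H_B^{c'}$ increase, as $c'\to\infty$, to the free fermion Hamiltonian $H_B^\infty$ with Neumann ends. It remains to show that $\varrho$ is the ideal Fermi gas.

\emph{Zero temperature.} We have $\langle H_B\rangle\le\pi^2\ell/3$. Lower semicontinuity at fixed $c'$, followed by monotone convergence, gives $\tr\varrho_BH_B^\infty\le\pi^2\ell/3$. The momentum occupation of $\varrho$ lies between zero and one, has unit density, and has kinetic energy density at most $\pi^2/3$. It must be the Fermi step. The only state with this occupation is the Fermi sea.

\emph{Positive temperature.} Let $\bar\mu$ and $\Pi$ be the chemical potential and pressure of the ideal Fermi gas, and put
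\[
\mathcal F^{c'}_B(\varsigma)=\tr\varsigma(H_B^{c'}-\bar\mu\cN_B)+T\tr\varsigma\ln\varsigma .
\]
For $c'\ge\gamma_0$ the corresponding Gibbs state exists by \eqref{super}. Up to a constant, $\mathcal F_B^{c'}/T$ is the relative entropy with respect to it, so it is bounded below and lower semicontinuous.

On the ring, $F_c-\bar\mu N\le F_\infty-\bar\mu N=-\Pi L+o(L)$. Cut the ring into intervals of a fixed integer length $\ell$ and one shorter remainder. By subadditivity of the entropy, the reduced states on one interval satisfy $\limsup\mathcal F_B^c\le-\Pi\ell$. Semicontinuity and monotone convergence give $\mathcal F_B^\infty(\varrho_B)\le-\Pi\ell$.

The minimum of $\mathcal F_B^\infty$ is attained at the free Gibbs state $\varsigma_B$, and it equals
\[
-T\sum_{j\ge0}\ln\big(1+e^{(\bar\mu-\pi^2j^2/\ell^2)/T}\big)\ge-\Pi\ell-Ts_0,\qquad s_0=\ln(1+e^{\bar\mu/T}).
\]
The relative entropy of $\varrho_B$ with respect to $\varsigma_B$ is therefore at most $s_0$, for every $\ell$.

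Let $\mathcal O$ be a Hermitian gauge invariant polynomial in Fermi fields smeared with compactly supported functions, and let $\mathcal O_{\rm F}$ be its mean in the ideal Fermi gas. Let $\bar{\mathcal O}$ be its average over the translates contained in $B$. By Wick's theorem and the method of images, in the state $\varsigma_B$ the mean of $\bar{\mathcal O}$ tends to $\mathcal O_{\rm F}$ and its variance tends to zero as $\ell\to\infty$.

So for each $\eta>0$, the event $|\bar{\mathcal O}-\mathcal O_{\rm F}|>\eta$ has a probability $\delta\to0$ in $\varsigma_B$. By monotonicity of the relative entropy, its probability in $\varrho_B$ is at most $(s_0+\ln2)/\ln(1/\delta)$, which also tends to zero. Since $\|\bar{\mathcal O}\|\le\|\mathcal O\|$ and $\varrho(\bar{\mathcal O})=\varrho(\mathcal O)$, we conclude that $\varrho(\mathcal O)=\mathcal O_{\rm F}$. Thus $\varrho$ is the ideal Fermi gas.

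\end{document}
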